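# A complete characterisation of the germs of positive definite quantum stochastic processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belavkin proved that the germ of a positive definite quantum stochastic process is conditionally positive definite, and that this condition is equivalent to a pseudo-Hilbert dilation. We replace his necessary condition by a necessary and sufficient one. It holds for every ∗-semigroup, every initial map and unbounded form-valued coefficients, and the realising process uses only the given Itô algebra and $dt$. Belavkin's condition is sufficient for free groups and for Weyl and enveloping algebras, but not for $\mathbb Z^3$. On $\mathbb Z^d$ the exact obstruction is entanglement of the Gaussian part of the germ. For finite-dimensional representations of arbitrary countable groups, a scalar correction of the drift always removes the obstruction, and we find its optimal constant.

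## 1. Setting and previous results

Let $A$ be a unital complex ∗-algebra. A ∗-semigroup $B$ is the case $A=\mathbb C[B]$. Tensor products are algebraic, forms are antilinear in the first variable, and ∗-representations are unital and act on pre-Hilbert spaces.

For a vector space $W$, let $\mathcal H(W)$ be the real space of linear maps $\psi$ from $A$ to the sesquilinear forms on $W$ such that $\psi(x^*)(\xi,\eta)=\overline{\psi(x)(\eta,\xi)}$. It carries the topology of convergence of all matrix elements. Such maps correspond to invariant Hermitian forms on the left module $A\otimes W$ by
$$\langle x\otimes\xi,\,y\otimes\eta\rangle_\psi=\psi(x^*y)(\xi,\eta).$$
The map $\psi$ is *positive definite* (PD) if this form is positive. By the GNS construction, this means that $\psi=V^*\rho V$, that is, $\psi(x)(\xi,\eta)=\langle V\xi,\rho(x)V\eta\rangle$ for a ∗-representation $\rho$ and a linear map $V$.

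Relative to a PD map $\iota\in\mathcal H(W)$, a map $\lambda\in\mathcal H(W)$ is

* *conditionally PD* if $\langle m,m\rangle_\iota=0$ implies $\langle m,m\rangle_\lambda\ge0$;
* *standard* if $\lambda=\psi-K^*\iota-\iota K$, with $\psi$ PD and $K:W\to W$ linear.

**Germs.** Fix an initial space $D$, a PD map $\phi\in\mathcal H(D)$ and a pre-Hilbert noise space $\mathcal K$. Put
$$\hat{\mathcal K}=\mathbb C\oplus\mathcal K,\qquad \hat u=(1,u),\qquad \hat D=D\otimes\hat{\mathcal K}=D\oplus(D\otimes\mathcal K),\qquad \iota=\phi\oplus0 .$$
Let $\Delta$ be the projection of $\hat{\mathcal K}$ onto $\mathcal K$.

Let $\mathcal E$ be the span of the exponential vectors $e(f)$, where $f:\mathbb R_+\to\mathcal K$ is a right-continuous step function with compact support. (The source allows square-integrable $f$ but evaluates them at points, so we use the customary step functions.) The vacuum projection on $[0,t)$ is the positive form
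$$\Pi_t(e(f),e(f'))=\exp\int_t^\infty\langle f,f'\rangle .$$
A family $\phi_t\in\mathcal H(D\otimes\mathcal E)$ is *adapted* if its matrix element at $(f,f')$ is $\Pi_t(e(f),e(f'))$ times its matrix element at $(f1_{[0,t)},f'1_{[0,t)})$.

We call $\lambda\in\mathcal H(\hat D)$ a **germ** if some adapted PD family with $\phi_0=\phi\otimes1$ satisfies
$$\phi_t(x)\big(\xi\otimes e(u1_{[0,t)}),\,\eta\otimes e(v1_{[0,t)})\big)=\phi(x)(\xi,\eta)+t\,\lambda(x)(\xi\otimes\hat u,\eta\otimes\hat v)+o(t)\tag{1}$$
for all $x,\xi,\eta,u,v$.

As in [1], stochastic integrals are forms. The matrix elements of $\int_0^ta_s\,d\Lambda_s$ are
$$\int_0^ta_s(x)\big(\xi\otimes\hat f(s)\otimes e(f),\ \eta\otimes\hat f'(s)\otimes e(f')\big)\,ds .$$
If $d\phi_t=a_t\,d\Lambda_t$ and $a_t\to\alpha\otimes1$ as $t\downarrow0$, then (1) holds with Belavkin's germ matrix $\lambda=\alpha+\phi\otimes\Delta$. To see this, take $f=u1_{[0,1)}$ and $f'=v1_{[0,1)}$, and divide by $\Pi_t=e^{(1-t)\langle u,v\rangle}$.

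The restriction $\ell=\lambda|_D$ is the coefficient of $dt$. We call it the *drift*.

**Previous results.**

* Belavkin [1] proved that germs are conditionally PD. When $\phi$ is a representation, he proved that this is equivalent to a pseudo-Hilbert dilation $\lambda=L^\flat\jmath L$. He observed that standard maps satisfy these conditions. He did not prove that the conditions produce a process.
* Converses are known for Markov cocycles on C\*-algebras [2, 3]. The most complete is due to Lindsay and Wills [4]. It extends the Christensen–Evans theorem [5] to completely positive quasicontractive cocycles with norm-continuous expectation semigroup. That paper also gives sufficient conditions for some unbounded generators.
* Converses are known when $\phi$ is the counit of a bialgebra, through the Schoenberg correspondence and convolution cocycles [6, 7].
* The matrix Schoenberg theorem of Gesztesy–Pang and Dörr–Schlather [8] treats, in our language, the case where $\phi$ is the all-ones matrix. When $\phi$ is the identity matrix, the entrywise exponential is known to fail [9]. That does not decide whether some other curve works.

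These converses exponentiate a generator, using composition, convolution or the entrywise product. No such operation is available in the generality of [1]. I know of no earlier characterisation in that generality.

## 2. New results

For $a=a^*\in M_n(A)$, write $a\succeq0$ if $\rho(a)\geq 0$ for every ∗-representation $\rho$. For $\xi\in W^n$ put $\psi[a;\xi]=\sum_{i,j}\psi(a_{ij})(\xi_i,\xi_j)$. We say that $\lambda$ satisfies the **complete maximum principle** if, for all $n,a,\xi$,
$$a\succeq0\ \text{ and }\ \iota[a;\xi]=0\quad\Longrightarrow\quad\lambda[a;\xi]\ge0 .$$
Conditional positive definiteness is the special case $a=b^*b$ with $b$ a row. The *countable case* means that $A$, $D$ and $\mathcal K$ have at most countable linear dimension.

**Theorem 1 (characterisation).** *Let $\lambda\in\mathcal H(\hat D)$ and $\alpha=\lambda-\phi\otimes\Delta$. The following are equivalent.*

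*(a) $\lambda$ is a germ.*

*(b) There is an adapted PD process $(\phi_t)_{t\ge0}$ with $\phi_0=\phi\otimes1$ and*
$$d\phi_t=\frac{\alpha\otimes\Pi_t}{1+\sqrt t}\,d\Lambda_t+\beta_t\,dt ,$$
*where $\beta_t\in\mathcal H(D\otimes\mathcal E)$ is adapted and continuous, and $\beta_0=0$.*

*(c) There are sequences of ∗-representations $\rho_k$, linear maps $V_k$ and constants $c_k\ge0$ such that $\lambda=\lim_k\,(V_k^*\rho_kV_k-c_k\iota)$.*

*These conditions imply the next two. In the countable case all five are equivalent.*

*(d) $\lambda$ lies in the closure of the standard maps.*

*(e) $\lambda$ satisfies the complete maximum principle.*

*In the countable case, if $D$ is pre-Hilbert, $\phi(1)=1$ and $\alpha(1)=0$, the process in (b) can be chosen with $\phi_t(1)=1$.*

If $\alpha$ takes values in an Itô algebra $\mathfrak a$, then the integrand in (b) takes values in $\mathfrak a+\mathbb C\,dt$ at all times. Since $D$ and $\phi$ are arbitrary, (a)–(c) also cover germs at any later time $t$: take the past up to $t$ as the initial space and $\phi_t$ as the initial map.

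**Theorem 2 (when Belavkin's condition suffices).** *Let $A$ be a finitely generated free ∗-algebra, free group algebra, polynomial algebra or Weyl algebra, or the enveloping algebra of a finite-dimensional real Lie algebra. In the countable case, for every $\phi$, the germs are exactly the conditionally PD maps.*

In the next two theorems $\phi=U$ is a finite-dimensional unitary representation of a group, and $\mathcal K$ has at most countable dimension.

Let $Q(g)=\sum g_ig_jQ_{ij}$ be a quadratic form with Hermitian matrix coefficients $Q_{ij}=Q_{ji}$. Call $Q$ *separable* if the block matrix $[Q_{ij}]$ is a sum of tensor products of positive matrices. Splitting complex vectors into real and imaginary parts shows that this is equivalent to
$$Q(g)=\sum_r(w_r\cdot g)^2P_r,\qquad w_r\in\mathbb R^d,\quad P_r\ge0.\tag{2}$$
The separable cone is closed, since it has a compact base.

**Theorem 3 (germs on $\mathbb Z^d$).** *Let $U=\bigoplus_\chi\chi\,p_\chi$, where the $\chi$ are distinct characters of $\mathbb Z^d$ and the $p_\chi$ are projections. Let $\lambda$ be conditionally PD with drift $\ell$. The limits*
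$$Q_\chi(g)=-\lim_{m\to\infty}m^{-2}\,\overline{\chi(mg)}\,p_\chi\ell(mg)p_\chi$$
*exist and are quadratic forms. The map $\lambda$ is a germ if and only if every $Q_\chi$ is separable.*

*Let $n=\max_\chi\operatorname{rank}p_\chi$. Every conditionally PD map is a germ if and only if $d\le2$, or $n=1$, or $(d,n)=(3,2)$.*

For example, let $U$ be trivial on $\mathbb C^3$ and put
$$Q(g)=\begin{pmatrix}2g_1^2+g_2^2+4g_3^2&4g_1g_2&4g_1g_3\\4g_1g_2&4g_1^2+2g_2^2+g_3^2&4g_2g_3\\4g_1g_3&4g_2g_3&g_1^2+4g_2^2+2g_3^2\end{pmatrix}.\tag{3}$$
Then $(-Q)\oplus0$ satisfies every condition of Belavkin's dilation theorem. Yet no PD process, with any noise, has drift $-Q$. So the necessary condition in Theorem 1 is strictly stronger than his.

**Theorem 4 (optimal universal correction).** *Let $G$ be a countable group and $U$ an $n$-dimensional unitary representation. Let $\lambda$ be conditionally PD with drift $\ell$, and put*
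$$\tau(g)=\operatorname{Tr}\big(\ell(g)U(g)^*\big)\,U(g).$$
*Then $\lambda+\kappa(\tau\oplus0)$ is a germ for every $\kappa\ge1$.*

*For every $n\ge2$ the constant $1$ is optimal. There is an example on a finitely generated two-step nilpotent group for which no $\kappa<1$ works.*

The processes we construct are form-valued, as in [1]. We do not claim that they are Markov cocycles, a notion that is undefined in this generality.

## 3. The tangent cone

For a PD map $\iota\in\mathcal H(W)$ define the convex cones
$$\mathcal C(\iota)=\{\psi-c\iota:\ \psi\text{ PD},\ c\ge0\},\qquad\mathcal T(\iota)=\overline{\mathcal C(\iota)} .$$
Every element of $\mathcal T(\iota)$ is conditionally PD.

A module map $R:A\otimes W'\to A\otimes W$ defines a pull-back by $\langle m,m'\rangle_{R^*\psi}=\langle Rm,Rm'\rangle_\psi$. Pull-back is linear and continuous, and it preserves PD maps. Hence it maps $\mathcal T(\iota)$ into $\mathcal T(R^*\iota)$.

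The next lemma is an application of the bipolar theorem. Maximum principles of this kind are familiar for semigroup generators [10].

**Lemma 5.** *The cone $\mathcal T(\iota)$ is the closure of the standard maps. It is also the set of maps satisfying the complete maximum principle.*

*Proof.* Elements of $\mathcal C(\iota)$ are standard, with $K=c/2$. Conversely,
$$\psi-K^*\iota-\iota K=\lim_{t\downarrow0}t^{-1}\big(t\psi+(1-tK)^*\iota(1-tK)-\iota\big)\in\mathcal T(\iota).$$

The maximum principle holds on $\mathcal C(\iota)$ and passes to limits. Now let $\lambda\notin\mathcal T(\iota)$. By the Hahn–Banach theorem, some continuous real functional is nonnegative on $\mathcal C(\iota)$ and negative at $\lambda$. It involves finitely many matrix elements. So it has the form $\psi\mapsto\psi[a;\xi]$, with $a=a^*$ and $\xi_1,\dots,\xi_n$ linearly independent.

Since $\pm\iota\in\mathcal C(\iota)$, we have $\iota[a;\xi]=0$. In $\psi=V^*\rho V$ the vectors $V\xi_i$ can be prescribed arbitrarily, so $a\succeq0$. Thus $\lambda$ violates the principle. ∎

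## 4. Proof of Theorem 1

Condition (c) says that $\lambda$ is the limit of a sequence in $\mathcal C(\iota)$. In the countable case $\mathcal H(\hat D)$ is metrisable. So Lemma 5 gives the assertions about (d) and (e). The implication (b)⇒(a) was shown in §1.

### (a)⇒(c)

Let $u$ run through $0$ and a linear basis of $\mathcal K$. The vectors $\hat u$ then form a basis of $\hat{\mathcal K}$. Define a linear map $\hat{\mathcal K}\to\mathcal E$ on this basis by $\hat u\mapsto e(u1_{[0,t)})$, and let $\psi_t\in\mathcal H(\hat D)$ be the resulting pull-back of $\phi_t$. It is PD. By (1), $t^{-1}(\psi_t-\iota)\to\lambda$. Take $t=1/k$.

### (c)⇒(b)

*Step 1: a path of approximants.* Let $\lambda_k\to\lambda$, with $\lambda_k+c_k\iota$ PD for $k\ge1$. We may take $c_k$ increasing. Put $\lambda_0=\phi\otimes\Delta$, which is PD.

Let $w(r)=1/(2\sqrt r)$. Choose $r_0>r_1>\dots\to0$ with $w(r_k)\ge c_{k+1}$. Define $\mu_r$ to equal $\lambda_0$ for $r\ge r_0$, to equal $\lambda_k$ at $r_k$, and to be affine on each $[r_{k+1},r_k]$. Put $\mu_0=\lambda$. Then $\mu$ is continuous on $[0,\infty)$, and by convexity
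$$\mu_r+w(r)\iota\ \text{ is PD for every }r>0.\tag{4}$$

Put $\alpha_r=\mu_r-\phi\otimes\Delta$, so that $\alpha_0=\alpha$. Define
$$Y_t=\int_0^t(\alpha_{t-s}\otimes\Pi_s)\,d\Lambda_s,\qquad\phi_t=\phi\otimes1+\frac{Y_t}{1+\sqrt t}.\tag{5}$$
Exponential vectors are linearly independent, so these are well-defined forms. They are adapted.

*Step 2: positivity.* Since $\frac{d}{ds}\Pi_s=-\langle f(s),f'(s)\rangle\Pi_s$, we have
$$\int_0^t(\Delta\otimes\Pi_s)\,d\Lambda_s=1-\Pi_t .$$
Also $\int_0^tw(t-s)\,ds=\sqrt t$, and $(\iota\otimes\Pi_s)\,d\Lambda_s=\phi\otimes\Pi_s\,ds$. Therefore
$$(1+\sqrt t)\,\phi_t=\int_0^t\big((\mu_{t-s}+w(t-s)\iota)\otimes\Pi_s\big)d\Lambda_s+\phi\otimes\Big(\Pi_t+\int_0^tw(t-s)(1-\Pi_s)\,ds\Big).$$
The second term is PD because $0\le\Pi_s\le1$. In the first term, the integrand at time $s$ is the pull-back of a map that is PD by (4), along the linear map
$$\xi\otimes e(f)\mapsto\xi\otimes\hat f(s)\otimes e(f).$$
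Hence $\phi_t$ is PD for all $t\ge0$.

*Step 3: the differential.* Put
$$Z_t=Y_t-\int_0^t(\alpha\otimes\Pi_s)\,d\Lambda_s .$$
A matrix element of $Z_t$ is a finite sum of convolutions $(\gamma*h)(t)$, one for each pair $(u,v)$ of values of $(f,f')$. Here
$$\gamma(r)=(\alpha_r-\alpha)(x)(\xi\otimes\hat u,\eta\otimes\hat v),\qquad h(s)=1_{\{f(s)=u,\,f'(s)=v\}}\,\Pi_s(e(f),e(f')),$$
and both functions are extended by zero to negative arguments.

The function $\gamma$ is bounded and continuous on $\mathbb R$, because $\gamma(0)=0$. The function $h$ has bounded variation. By Fubini's theorem,
$$(\gamma*h)(t)=\int_0^t(\gamma*dh)(r)\,dr,$$
and $\gamma*dh$ is continuous and vanishes at $0$. So $Z$ is continuously differentiable, with $Z_0'=0$. Its derivative is adapted, since it is a limit of left difference quotients.

Let $c(t)=(1+\sqrt t)^{-1}$. The product rule applied to (5) gives (b), with
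$$\beta_t=c(t)Z'_t+c'(t)Y_t .$$
Matrix elements of $Y_t$ are $O(t)$, and $c'(t)=O(t^{-1/2})$. Hence $\beta$ extends continuously to $t=0$ with $\beta_0=0$.

### Unitality

Write $\Delta$ also for $1\otimes\Delta$. The hypotheses say that $\iota(1)=1-\Delta$ and $\lambda(1)=\Delta$. By (5), it suffices to approximate $\lambda$ by elements of $\mathcal C(\iota)$ whose value at $1$ is exactly $\Delta$.

Let $\lambda_k=\psi_k-c_k\iota\to\lambda$, with $\psi_k$ PD and $c_k\ge1$. Fix a finite-dimensional subspace $F=D_1\otimes(\mathbb C\oplus\mathcal K_1)$ and regard forms on $F$ as operators. Put
$$M_k=c_k(1-\Delta)+\Delta,\qquad E_k=\lambda_k(1)-\Delta .$$
Then $\psi_k(1)=M_k+E_k$, and $E_k\to0$ on $F$.

For large $k$, define $R_k=(1+M_k^{-1}E_k)^{-1/2}$ on $F$ by the binomial series. Then $R_k^*M_k=M_kR_k$, which gives $R_k^*\psi_k(1)R_k=M_k$. Moreover $R_k=1+M_k^{-1}S_k$ with $S_k\to0$. Since $c_k\iota M_k^{-1}=\iota=c_kM_k^{-1}\iota$,
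$$R_k^*\psi_kR_k-c_k\iota=R_k^*\lambda_kR_k+\iota S_k+S_k^*\iota+c_k^{-1}S_k^*\iota S_k\longrightarrow\lambda\quad\text{on }F .$$

Let $\omega(x)=\phi(x)(\xi_0,\xi_0)$ for a unit vector $\xi_0$. Extend $R_k^*\psi_kR_k$ to $\hat D$ by taking its direct sum with $\omega(\cdot)M_k$ on $F^\perp$. The extension is PD and has value $M_k$ at $1$. Subtracting $c_k\iota$ gives an element of $\mathcal C(\iota)$ with value $\Delta$ at $1$. Since $F$ is arbitrary and the topology is metrisable, such elements contain a sequence converging to $\lambda$. ∎

## 5. Proof of Theorem 2

Let $\Sigma_n\subset M_n(A)$ be the cone of finite sums $\sum_r b_r^*b_r$ with rows $b_r\in A^n$. It suffices to prove
$$a\succeq0\ \Longrightarrow\ a\in\Sigma_n.\tag{6}$$
Indeed, let $a=\sum b_r^*b_r$ and put $m_r=\sum_jb_{rj}\otimes\xi_j$. If $\iota[a;\xi]=0$, then every $m_r$ is $\iota$-null. For conditionally PD $\lambda$ this gives $\lambda[a;\xi]=\sum\langle m_r,m_r\rangle_\lambda\ge0$, which is condition (e).

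For free ∗-algebras and free group algebras, (6) follows from the theorem that positive operator-valued noncommutative polynomials, and trigonometric polynomials, are Hermitian squares. See [11], which builds on work of Helton, McCullough and Bakonyi–Timotin.

For the other algebras we use Schmüdgen's closedness argument [12, §11.6] at matrix level. Each has a degree filtration by finite-dimensional spaces $A_m$, and its graded algebra is a polynomial algebra in self-adjoint variables. So if the $x_r$ are not all zero, then $\sum x_r^*x_r$ is nonzero and has degree $2\max_r\deg x_r$.

Apply this to diagonal entries. It shows that $\Sigma_n\cap M_n(A_{2m})$ is the image of the cone of positive Gram matrices indexed by a basis of $A_m^n$. The linear map involved annihilates no nonzero positive matrix, so the image is closed.

In countable dimension, a set that meets every finite-dimensional subspace in a closed set is closed in the finest locally convex topology. Hence, if $a=a^*\notin\Sigma_n$, there is a Hermitian functional $F$ with $F\ge0$ on $\Sigma_n$ and $F(a)<0$. With matrix units $E_{ij}$, the map $\psi(x)(e_i,e_j)=F(xE_{ij})$ is PD, and $\psi[a;e]=F(a)<0$. So $a\not\succeq0$. ∎

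Implication (6) also holds in every C\*-algebra, by taking square roots. This explains why the gap between the two conditions does not appear in the C\*-theory.

## 6. For groups, only the drift can obstruct

**Proposition 6.** *Suppose that every ∗-representation of $A$ acts by bounded operators, as holds for group algebras. Let $\iota=\phi\oplus0$ on $D\oplus E$, where $E$ is any vector space. Then $\lambda\in\mathcal T(\iota)$ if and only if $\lambda$ is conditionally PD and $\ell=\lambda|_D\in\mathcal T(\phi)$.*

*Proof.* Necessity follows by restriction. For sufficiency, put $M=A\otimes D$ and $M'=A\otimes E$. Let $N\subset M$ be the null submodule of $\phi$.

The form of $\lambda$ is positive on $N\oplus M'$. Let $q$ be the map of $N\oplus M'$ into its separated Hilbert completion, on which $A$ acts by bounded operators. The projection $p$ onto $\overline{qN}$ commutes with this action.

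Fix a basis $(e_r)$ of $E$. Choose module maps $\Theta_k:M'\to N$ with $q\Theta_k(1\otimes e_r)\to pq(1\otimes e_r)$ for every $r$. By boundedness, $q\Theta_km'\to pqm'$ for all $m'\in M'$. For $m,n\in M$ and $m',n'\in M'$, define
$$\langle m+m',n+n'\rangle_{\lambda_k}=\langle m+\Theta_km',\,n+\Theta_kn'\rangle_\ell+\langle qm',(1-p)qn'\rangle .$$
The map $m+m'\mapsto m+\Theta_km'$ pulls $\phi$ back to $\iota$. So the first term lies in $\mathcal T(\iota)$. The second term is PD. Hence $\lambda_k\in\mathcal T(\iota)$.

The form of $\delta_k=\lambda-\lambda_k$ vanishes on $M\times M$. By the choice of $\Theta_k$, it tends to zero on $M'\times M'$ and on $N\times M'$.

It remains to correct the rest of $M\times M'$. Fix a finite-dimensional $F\subset M$ and write $F=(F\cap N)\oplus F'$. The form of $\phi$ is an inner product on $F'$. So there are module maps $S_k:M'\to M$ with
$$\langle m,S_k(1\otimes e_r)\rangle_\phi=\langle m,1\otimes e_r\rangle_{\delta_k}\qquad(m\in F').$$
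Let $\sigma_k$ have the form $\langle m,S_kn'\rangle_\phi+\langle S_km',n\rangle_\phi$. This is the derivative at $t=0$ of the positive forms $\langle m+tS_km',n+tS_kn'\rangle_\phi$, which equal $\iota$ at $t=0$. So $\sigma_k\in\mathcal T(\iota)$.

Now $\delta_k-\sigma_k$ tends to zero on $M\times M$, on $M'\times M'$ and on $F\times(1\otimes E)$. The off-diagonal matrix elements of any $\psi$ are $\psi(x)(\xi,e)=\langle x^*\otimes\xi,1\otimes e\rangle_\psi$ and their conjugates. Given finitely many matrix elements, we can therefore choose $F$ so that $\lambda_k+\sigma_k\to\lambda$ on all of them. Thus $\lambda\in\mathcal T(\iota)$. ∎

## 7. Proof of Theorem 3

By Theorem 1 and Proposition 6, we must decide when $\ell\in\mathcal T(U)$. Identify $A$ with the trigonometric polynomials on $\mathbb T^d$ by $g\leftrightarrow e^{ig\cdot\theta}$. Put $I=\{x:x(0)=0\}$. In Steps 1 and 2, $U$ is trivial.

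### Step 1: the Lévy–Khintchine formula

This formula is classical, and we include the short proof. For $y\in I$, the map $x\mapsto\ell(|y|^2x)$ is PD. By Bochner's theorem it is integration against a positive matrix-valued measure $\mu_y$.

Put $s=\sum_j|e^{i\theta_j}-1|^2$ and $\mu=\sum_j\mu_{e^{i\theta_j}-1}$. Then $s\mu_y=|y|^2\mu$. Let $\nu=\mu/s$ on $\mathbb T^d\setminus\{0\}$, so that $|\theta|^2$ is $\nu$-integrable.

For $x,y\in I$ we get $\ell(|y|^2x)=\int|y|^2x\,d\nu$. By polarisation, $\ell$ agrees with integration against $\nu$ on $I^3$. A functional that annihilates $I^3$ has vanishing third differences, so it is a polynomial of degree at most two in $g$. Hence
$$\ell(g)=C+ib(g)-Q(g)+\int\big(e^{ig\cdot\theta}-1-ig\cdot\sin\theta\big)\,d\nu(\theta),\tag{7}$$
where $C$, $b$ and $Q$ are Hermitian-valued and are respectively constant, linear and quadratic. Dominated convergence gives $Q(g)=-\lim m^{-2}\ell(mg)$.

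For $x\in I^2$, formula (7) reads
$$\ell(x)=\sum_{i,j} Q_{ij}\,\partial_i\partial_jx(0)+\int x\,d\nu .$$
Put $y_j=m^{-1}\sin(m\theta_j)$. Then $|y_iy_j|\le\min(|\theta|^2,m^{-2})$, so for every $x\in A$
$$\ell(xy_iy_j)\longrightarrow2x(0)\,Q_{ij}\qquad(m\to\infty).\tag{8}$$
Taking $x=1$ and using conditional positivity gives $[Q_{ij}]\ge0$.

### Step 2: $\ell\in\mathcal T(1)$ if and only if $Q$ is separable

Let $\ell=\lim(\psi_k-c_k1)$, where $\psi_k$ is integration against a positive matrix-valued measure $\nu_k$. The trivial representation annihilates $y_iy_j$, so
$$[\ell(y_iy_j)]=\lim_k\int yy^{\mathsf T}\otimes d\nu_k .$$
This block matrix is separable. By (8), so is $[Q_{ij}]$.

Conversely, the closed convex cone $\mathcal T(1)$ contains all PD functions and all Hermitian constants. For $P\ge0$ it therefore contains
$$\pm ig_jP=\lim_{t\downarrow0}\frac{e^{\pm itg_j}-1}{t}P,\qquad-(w\cdot g)^2P=\lim_{t\downarrow0}\frac{2\cos(tw\cdot g)-2}{t^2}P .$$
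So it contains $C+ib$, and by (2) it contains $-Q$ when $Q$ is separable. The integral in (7), restricted to $|\theta|>\varepsilon$, is a PD function plus terms of the form $C+ib$. Letting $\varepsilon\to0$ gives $\ell\in\mathcal T(1)$.

### Step 3: general $U$

Restrict to the range of $p_\chi$ and multiply by $\bar\chi$. Steps 1 and 2 then give the existence of $Q_\chi$ and the necessity of its separability.

For sufficiency we use a partition of unity. Suppose two characters occurring in $U$ have different $j$-th coordinates $a,b\in\mathbb T$. Choose $N$ and $\varepsilon\in(0,1]$ with $\varepsilon(1-\cos(b-a))=1-\cos(\pi/N)$. With the Chebyshev polynomial $T_N$, put
$$h(\theta)=\tfrac12\big(1+T_N(1-\varepsilon+\varepsilon\cos(\theta_j-a))\big).$$
Then $0\le h\le1$, and $h$ takes the values $1$ and $0$ at the two characters. By the Fejér–Riesz theorem, $h=|f|^2$ and $1-h=|f'|^2$ with $f,f'\in A$.

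Multiply the identities $1=|f|^2+|f'|^2$ over all pairs of characters. This gives $1=\sum_r|f_r|^2$, where each $f_r$ vanishes at all characters of $U$ except possibly one, say $\chi$.

Put $\ell_r=\ell(|f_r|^2\,\cdot\,)$. If $m$ is null for $\chi p_\chi$, then $f_rm$ is null for $U$. So $\ell_r$ is conditionally PD relative to $\chi p_\chi$. By (8), the quadratic part of its $p_\chi$-corner is $|f_r(\chi)|^2Q_\chi$, which is separable.

Step 2 and Proposition 6 give $\ell_r\in\mathcal T(\chi p_\chi)$. Since $U-\chi p_\chi$ is PD, $\mathcal T(\chi p_\chi)\subset\mathcal T(U)$. Hence $\ell=\sum_r\ell_r\in\mathcal T(U)$.

### Step 4: the dimensions

Suppose $\sum_k\xi_k=0$, and put $\eta_j=\sum_k(g_k)_j\,\xi_k$. Then
$$-\sum_{k,l}\langle\xi_k,Q(g_l-g_k)\xi_l\rangle=2\sum_{i,j}\langle\eta_i,Q_{ij}\eta_j\rangle .$$
So every $Q$ with $[Q_{ij}]\ge0$ occurs as some $Q_\chi$: take $\lambda=(-\chi Q)\oplus0$.

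The question is therefore whether every positive matrix on $\mathbb C^d\otimes\mathbb C^n$ that equals its first partial transpose is separable. The answer is known in entanglement theory; compare [13]. It is trivially yes if $d=1$ or $n=1$. It is yes for $d=2$ by Kraus, Cirac, Karnas and Lewenstein [14]. It is yes for $(3,2)$ by Woronowicz's theorem [15] that a positive matrix on $\mathbb C^3\otimes\mathbb C^2$ with positive partial transpose is separable.

The remaining cases follow from $(3,3)$ and $(4,2)$ by padding with zeros. We verify those two directly.

*The case $(3,3)$, after Choi, Lam and Størmer [16].* The block matrix of (3) is the direct sum of the $3\times3$ matrix with all entries $2$ and three copies of $\left(\begin{smallmatrix}1&2\\2&4\end{smallmatrix}\right)$. So it is positive. With indices modulo $3$, define
$$\mathcal W(Q)=\sum_k\big((Q_{kk})_{kk}+(Q_{k+1,k+1})_{kk}\big)-\sum_{k\ne l}(Q_{kl})_{kl}.$$
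For (3), $\mathcal W(Q)=9-12<0$. On the other hand,
$$\mathcal W\big((w\cdot g)^2vv^*\big)=\sum_k(2w_k^2+w_{k+1}^2)|v_k|^2-\Big|\sum_kw_kv_k\Big|^2\ge0 .$$
To prove this inequality, assume by continuity that all $w_k\ne0$, and put $t_k=w_{k+1}^2/w_k^2$. By Cauchy–Schwarz it suffices to show $\sum_k(2+t_k)^{-1}\le1$. Since $t_1t_2t_3=1$, this is equivalent to $t_1t_2+t_2t_3+t_3t_1\ge3$, which is the AM–GM inequality. So (3) is not separable.

*The case $(4,2)$, after P. Horodecki [17].* On $\mathbb C^4$ put $S^*x=(0,x_1,x_2,x_3)$, $w=(\sqrt2,0,0,1)$ and $(Jx)_k=\bar x_{5-k}$. The matrix
$$\begin{pmatrix}1&S\\S^*&S^*S+ww^*\end{pmatrix}$$
is positive, with range $\{(x,S^*x+cw):x\in\mathbb C^4,\ c\in\mathbb C\}$. Each block $X$ satisfies $JXJ=X^*$. So in an orthonormal basis of $J$-fixed vectors all four blocks are symmetric, and the matrix equals its partial transpose on $\mathbb C^4$.

If it were separable, then by (2) its range would contain a nonzero vector $(v_0x,v_1x)$ with $Jx=x$. We cannot have $v_0=0$, since $|w_1|\ne|w_4|$. Hence $zx=S^*x+cw$ for some $z$ and $c$. In coordinates,
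$$zx_1=\sqrt2\,c,\qquad zx_2=x_1,\qquad zx_3=x_2,\qquad zx_4=x_3+c .$$
Here $x_2\neq0$, since otherwise $x=0$. From $x_3=\bar x_2$ we get $|z|=1$. Then $x_4=\bar x_1=\bar zx_3$, so $c=0$. This forces $x_1=x_2=0$, a contradiction. ∎

**Corollary 7.** *Let $U$ be the trivial representation of $\mathbb Z^6$ on $\mathbb C^3$. The cone of quadratic drifts of germs is not a linear image of any spectrahedron. By contrast, Belavkin's condition on quadratic drifts is a single linear matrix inequality.*

*Proof.* Identify $\mathbb Z^6$ with $\mathbb Z[i]^3$. For a Hermitian matrix $\varrho=[\varrho_{ij}]$ on $\mathbb C^3\otimes\mathbb C^3$, put $Q_\varrho(z)=\sum\bar z_iz_j\varrho_{ij}$. If $\varrho$ is separable, so is $Q_\varrho$. Conversely, averaging (2) over $z$ and $iz$ gives $Q_\varrho(z)=\frac12\sum|\langle w_r,z\rangle|^2P_r$, so $\varrho$ is separable.

Thus the separable cone of $\mathbb C^3\otimes\mathbb C^3$ is a linear section of our cone. Fawzi [18] proved that the separable cone is not a linear image of a spectrahedron. The last assertion follows from Steps 1 and 4. ∎

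## 8. Proof of Theorem 4

### The correction works

The idea is to apply the scalar Schoenberg theorem after a unitarily covariant measurement. Put
$$L(g,h)=U(g)\,\ell(g^{-1}h)\,U(h)^* .$$
For each vector $v$, the scalar kernel $\langle v,L(g,h)v\rangle$ is Hermitian and conditionally positive. Indeed, $\sum c_g\,g\otimes U(g)^*v$ is $U$-null whenever $\sum c_g=0$.

By Schoenberg's theorem, the matrix-valued kernel
$$K_t(g,h)=n\int e^{t\langle v,L(g,h)v\rangle}\,vv^*\,dv$$
is PD for $t\geq 0$. Here $dv$ is the uniform probability measure on the unit sphere of $\mathbb C^n$.

Unitary invariance of $dv$ gives $K_t(sg,sh)=U(s)K_t(g,h)U(s)^*$. Put $\psi_t(g)=K_t(e,g)U(g)$. Then $\psi_t(g^{-1}h)=U(g)^*K_t(g,h)U(h)$, so $\psi_t$ is PD. Also $\psi_0=U$. The second-moment identity
$$n\int\langle v,Xv\rangle\,vv^*\,dv=\frac{X+(\operatorname{Tr}X)1}{n+1}$$
gives $\psi_0'=(\ell+\tau)/(n+1)$. Hence $\ell+\tau\in\mathcal T(U)$.

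The function $\gamma(g)=\operatorname{Tr}(\ell(g)U(g)^*)$ satisfies $\gamma(g^{-1}h)=\operatorname{Tr}L(g,h)$, so it is conditionally positive. Therefore $\tau=\frac d{dt}\big|_{t=0}\,e^{t\gamma}U$ also lies in $\mathcal T(U)$.

For $\kappa\ge1$, the map $\lambda+\kappa(\tau\oplus0)$ is thus conditionally PD, and its drift lies in $\mathcal T(U)$. By Proposition 6 and Theorem 1 it is a germ.

### The constant is optimal

*The example.* Let $G$ consist of the pairs $(u,S)$, where $u\in\mathbb Z[i]^n$ and $S$ is a skew-Hermitian $n\times n$ matrix over $\mathbb Z[i]$. The product is
$$(u,S)(v,T)=(u+v,\ S+T+vu^*-uv^*).$$
This group is finitely generated and two-step nilpotent. Its commutators lie in the central subgroup $G_0=\{(0,S)\}$.

Let $U$ be trivial on $\mathbb C^n$, and put $\ell(u,S)=S-uu^*$. Write $u_g$ for the first component of $g$. Direct expansion gives
$$\ell(g^{-1}h)=\ell(g)^*+\ell(h)+2u_gu_h^* .$$
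So $\lambda=\ell\oplus0$ is conditionally PD. Put $\ell_\kappa=\ell+\kappa(\operatorname{Tr}\ell)1$. We show that $\ell_\kappa\in\mathcal T(1)$ forces $\kappa\ge1$.

Let $I$ be the augmentation ideal. For $x=\sum x_g\,g\in I$ put $c(x)=\sum\bar x_gu_g$, and let $J=\{x\in I:c(x)=0\}$. For $x,y\in I$,
$$\ell_\kappa(x^*y)=2c(x)c(y)^*+2\kappa\,\big(c(y)^*c(x)\big)1.\tag{9}$$
Define
$$x_j=\big((e_j,0)-1\big)+i\big((ie_j,0)-1\big)\in I .$$
Then $c(x_j)=2e_j$ and $c(x_j^*)=0$. By (9), the block matrix $M=[\ell_\kappa(x_j^*x_k)]$ has blocks
$$M_{jk}=8(e_je_k^*+\kappa\delta_{jk}1).\tag{10}$$

*The matrix $X=[x_j^*x_k]$ is central up to negligible terms.* Call an element of $A$ *negligible* if it lies in the span of the products $xy$ and $y^*x$ with $x\in I$ and $y\in J$. This span is closed under the involution.

We have $x_j^*x_k=x_kx_j^*+[x_j^*,x_k]$. The first term is negligible, because $x_j^*\in J$. The commutator is a linear combination of elements
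$$gh-hg=(z-1)+(hg-1)(z-1),\qquad z\in G_0,$$
and $z-1\in J$. So $X=Z+R$, where $Z$ has entries in $\mathbb C[G_0]$ and $R$ has negligible entries. Taking self-adjoint parts, we may assume that $Z=Z^*$ and $R=R^*$.

*Negligible terms vanish in the limit.* Suppose that $\ell_\kappa=\lim(V_m^*\rho_mV_m-c_m1)$, with $\rho_m$ unitary representations on Hilbert spaces. The constant term vanishes on $I$. By (9), $\|\rho_m(x)V_m\|$ is bounded for $x\in I$ and tends to zero for $x\in J$. Consequently
$$V_m^*F_m\,\rho_m(r)\,V_m\to0\tag{11}$$
for every negligible $r$ and all contractions $F_m$ commuting with $\rho_m(G)$.

Write $\Phi_m$ for entrywise compression by $V_m$. Put $X_m=\rho_m(X)$, $Z_m=\rho_m(Z)$ and $R_m=\rho_m(R)$. Let $\mathcal Z_m$ be the abelian von Neumann algebra generated by $\rho_m(G_0)$. It commutes with $\rho_m(G)$.

Decompose $Z_m=Z_m^+-Z_m^-$ in $M_n(\mathcal Z_m)$, and let $P_m$ be the negative spectral projection. Since $X_m\ge0$,
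$$0\le Z_m^-=P_m(R_m-X_m)P_m\le P_mR_mP_m .$$
The entries of $P_m$ are contractions in $\mathcal Z_m$. So (11) gives $\Phi_m(Z_m^-)\to0$ and $\Phi_m(R_m)\to0$. Therefore
$$M=\lim\Phi_m(X_m)=\lim\Phi_m(Z_m^+).$$

*Conclusion.* A positive matrix over a commutative C\*-algebra is dominated by its trace, so $Z_m^+\le1_n\otimes\sum_l(Z_m^+)_{ll}$. This is the inequality behind the reduction criterion for separability [19]. Compressing and passing to the limit gives
$$M\le1_n\otimes\sum_lM_{ll}.$$
Evaluate both sides on the vector $(e_1,\dots,e_n)$. By (10),
$$8(n^2+\kappa n)\le8(n+\kappa n^2).$$
For $n\ge2$ this is $\kappa\ge1$. ∎
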